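\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lam}{\Lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}

\title[Dihedral hyperelliptic manifolds]{The classification of dihedral hyperelliptic manifolds of minimal dimension}
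\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 3$ we find the least dimension of a hyperelliptic manifold with group $D_n$, and we classify the manifolds of that dimension. They are algebraic and have explicit normal forms. We count their deformation families and their diffeomorphism types. In arbitrary dimension, we determine which complex representations of $D_n$ occur.
\end{abstract}

\maketitle

\section*{Introduction}

Let a finite group $G$ act freely on a complex torus $T$, no element other than the identity being a translation. The quotient $X=T/G$ is called a (generalized) hyperelliptic manifold with group $G$. This paper deals with the dihedral groups
$$G=D_n=\langle r,s\mid r^n=s^2=(rs)^2=1\rangle,\qquad n\geq 3 .$$

In dimension three the Abelian groups were treated by Lange \cite{La}, and by Uchida and Yoshihara \cite{UY} the only other candidate is $D_4$. This group does occur \cite{DHS,CD1}. Catanese and Demleitner \cite{CD2} found a normal form for all the corresponding threefolds, which make up one family with two parameters. Aguil\'o Vidal \cite{AV} extended their example to an action of $D_n$ in dimension $\lcm(4,n)/2+1$. Demleitner \cite{De} listed the groups, though not the manifolds, that occur in dimension four; the dihedral ones are $D_3$, $D_4$ and $D_6$. For the minimal dimension of real flat manifolds with given holonomy, dihedral holonomy included, see \cite{Pl} and \cite[Problem 1]{Sz}.

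Our purpose is to extend the classification of \cite{CD2} from $n=4$ to every $n$. Write $n=2^am$ with $m$ odd. Let $Q$ be the set of prime powers $q\geq3$ such that $q\mid n$ and $\gcd(q,n/q)=1$, and put
$$d(n):=\sum_{q\in Q}\varphi(q)+\begin{cases}1&\text{if }4\mid n,\\ 2&\text{if }4\nmid n.\end{cases}$$

For a power $q\geq 3$ of a prime $p$, let $\theta=\zeta_q+\zeta_q^{-1}$, $K_q=\QQ(\theta)$ and $\Oh_q=\ZZ[\theta]$. The only prime of $\Oh_q$ above $p$ is $\pp=(2-\theta)$, and $\Oh_q/\pp=\FF_p$. A \emph{$q$-pair} $(A,C)$ is an Abelian variety $A$ of dimension $\varphi(q)/2$, with a unital homomorphism $\Oh_q\to\End(A)$, together with a subgroup $C$ of $A[\pp]\cong\FF_p^2$. For $q=3,4$, $A$ is just an elliptic curve. A $q$-pair defines a torus with two automorphisms:
\begin{gather*}
B(A,C):=(A\times A)/\{(x,-x)\mid x\in C\},\\
Z(x,y):=(-y,\,x+\theta y),\qquad S(x,y):=(x+\theta y,\,-y).
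\end{gather*}
For odd $q$ we view $C$ and $A[\pp]/C$ as subgroups of $B(A,C)$, by $x\mapsto(x,0)$ and $x\mapsto(x,-x)$ respectively.

A \emph{datum} for $D_n$ consists of the following.
\begin{itemize}
\item[(D1)] A torus $F=E+E'$. If $4\mid n$, then $E=0$ and $E'$ is an elliptic curve. Otherwise $E,E'\subset F$ are elliptic curves with $|E\cap E'|\leq2$.
\item[(D2)] For each $q\in Q$, a $q$-pair $(A_q,C_q)$ and a sign $\delta_q$; we put $B_q=B(A_q,C_q)$. We require $\delta_q=1$ if $n$ is odd or $q$ is even. If $n\equiv2 \pmod 4$, some $\delta_q$ must be $-1$.
\item[(D3)] For each odd $q\in Q$, subgroups $U_q\subset C_q$ and $U'_q\subset A_q[\pp]/C_q$, both zero if $\delta_q=-1$; injective homomorphisms $f_q\colon U_q\to E$ and $f'_q\colon U_q'\to E'$; and an element $c_q$ of order $q$ in $E'[q]/f_q'(U_q')$.
\item[(D4)] Two points $t$ and $e$, as follows.
\begin{itemize}
\item If $n$ is odd, $t=0$, and $e\in E[2]\setminus E'$ is given modulo $E\cap E'$.
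\item If $n\equiv2\pmod4$, $e$ is as in the odd case, and $t\in E[2]+E'[2]$ satisfies $t\neq0$ and $e+t\notin E'$.
\item If $4\mid n$, $t\in E'$ has order $2^a$. For $q=2^a$ we require $C_q=\{0,\omega\}$ to have order $2$, and $e=(h,h+\omega)\in B_q$ with $h\in A_q[\pp]\setminus C_q$. This point does not depend on $h$.
\end{itemize}
\end{itemize}

We can now state the main theorem.

\begin{thm}\label{main}
Let $D_n$, $n\geq3$, act freely and without translations on a complex torus $T$. Then $\dim T\geq d(n)$. If $\dim T=d(n)$, then $T$ is algebraic, and there is a datum, unique up to isomorphism, such that:

\textup{(I)} $T$ is the quotient of $F\times\prod_{q\in Q}B_q$ which identifies each $u\in U_q$ with $f_q(u)$ and each $u'\in U'_q$ with $f_q'(u')$;

\textup{(II)} for a suitable origin,
$$r(z)=Rz+t+\sum_{q\ \mathrm{odd}}c_q,\qquad s(z)=Sz+e,$$
where $(R,S)$ is $(1,1)$ on $E$, $(1,-1)$ on $E'$, and $(\delta_qZ,S)$ on $B_q$.

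Conversely, data exist for every $n$, and each datum defines in this way a free action without translations in dimension $d(n)$. Two quotients $T/D_n$ are biholomorphic if and only if their data become isomorphic after one of the actions is twisted by an automorphism of $D_n$.
\end{thm}

For $n=4$ this is the normal form of \cite{CD2}, up to the sign of a coordinate. The examples of \cite{AV} have minimal dimension only when $n$ is a power of $2$.

To count the families, let $k$ be the number of odd primes dividing $n$. Let $\eta_q^+$ and $\eta_q$ be the numbers of orbits of $\Gal(K_q/\QQ)$ on the narrow class group and on the ordinary class group of $K_q$. Put
$$\Theta_n(u):=\begin{cases}
2u^k& n\text{ odd},\\[2pt]
5\left(\frac{(u+3)^k+(u+1)^k}{2}-u^k\right)& n\equiv2\pmod 4,\\[4pt]
\frac{8^k+6^k}{2}& 4\mid n.
\end{cases}$$

\begin{thm}\label{count}
The hyperelliptic manifolds with group $D_n$ and dimension $d(n)$ form exactly $\Theta_n(10)\prod_{q\in Q}\eta_q^+$ deformation classes and exactly $\Theta_n(9)\prod_{q\in Q}\eta_q$ diffeomorphism classes. Each deformation class is swept out by one family over $\HHH^\nu$, where $\HHH$ is the upper half plane and $\nu=d(n)-\frac12\sum_{q\in Q}\varphi(q)$.
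\end{thm}

Since $\QQ$, $\QQ(\sqrt2)$ and $\QQ(\sqrt5)$ have narrow class number one, we get for instance:
$$\begin{array}{l|cccccccc}
n&3&4&5&6&8&10&12&15\\ \hline
d(n)&4&3&6&4&5&6&5&8\\
\text{deformation classes}&20&1&20&10&1&10&7&200\\
\text{diffeomorphism classes}&18&1&18&10&1&10&7&162
\end{array}$$
In particular there are fourfolds with group $D_3$ which are diffeomorphic but not deformation equivalent. For $n=2^a$ there is a single diffeomorphism class if and only if $K_n$ has class number one. Thus the uniqueness found in \cite{CD2} persists for all dihedral $2$-groups if and only if Weber's class number problem has a positive answer. It holds for $n\leq512$, see \cite{GS}.

Above the minimal dimension we do not classify the manifolds; for $4\mid n$ that problem is wild (Remark \ref{wild}). We do determine all their complex representations, and hence their possible Hodge numbers. Let $\sgn$ be the character $(r,s)\mapsto(1,-1)$. For even $n$, let $\chi_\pm$ be the characters $(r,s)\mapsto(-1,\pm1)$. For $d\mid n$, $d\geq3$, let $W_d=\QQ(\zeta_d)\otimes_\QQ\CC$, where $r$ acts on $\QQ(\zeta_d)$ by $\zeta_d$ and $s$ by conjugation.

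\begin{thm}\label{reps}
A faithful complex representation $V$ of $D_n$ is the linear part of a free action on a complex torus if and only if its character is rational and one of the following holds:
\begin{itemize}
\item[(a)] $V$ contains $\sgn$, and also contains $\one$, or $\chi_+\oplus\chi_-$, or some $W_{2^i}$ with $i\geq2$;
\item[(b)] $n=2^a$, and $V$ contains $\one\oplus\chi\oplus\bigoplus_{2\leq i<a}W_{2^i}$ with $\chi=\chi_+$ or $\chi=\chi_-$.
\end{itemize}
\end{thm}

As in \cite{CD2}, we decompose $T$ up to isogeny and then study the kernel of the isogeny. Working one prime at a time is standard for flat manifolds, see e.g.\ \cite{Pl}. The gluing at odd primes is modelled on Lee's description of dihedral lattices \cite{Lee}. Galois orbits of ideal classes already appear in Charlap's classification of flat manifolds with holonomy of prime order \cite{Ch}.

\section{Proof of the main theorem}

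Let $G=D_n$ act on $T=V/\Lam$, and let $R,S$ be the linear parts of $r,s$. There are no translations exactly when $V$ is faithful, that is, when $R$ has order $n$.

We regard $T$ as a $G$-module through the linear parts. Up to a change of origin, the action is then given by a class $\alpha$ in the finite group $H^1(G,T)\cong H^2(G,\Lam)$. An element $g$ has a fixed point if and only if $\alpha|_{\langle g\rangle}=0$. Write $\alpha=\sum\alpha_p$ for the primary decomposition. The action is free if and only if, for every prime $p$, the class $\alpha_p$ is nonzero on every subgroup of order $p$.

A superscript $0$ denotes the identity component. We set
$$F:=\ker(R-1)^0,\quad P:=(R-1)T,\quad N:=\langle r^{2^a}\rangle,\quad T_0:=(T^N)^0 .$$

\begin{lemma}\label{coh}
\textup{(1)} $H^1(\langle r\rangle,T)=F[n]/(F\cap P)$, the class of $c\in F[n]$ corresponding to $r(z)=Rz+c$. If this class is the restriction of $\alpha$, then $(1+S)c\in P$.

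\textup{(2)} Inflation identifies the $2$-parts of $H^1(G/N,T_0)$ and $H^1(G,T)$. Thus $\alpha_2$ defines an action of $G/N$ on $T_0$. This action is free if and only if all involutions of $G$ act freely on $T$.
\end{lemma}

\begin{proof}
(1) We have $T=F+P$, and $1+R+\dots+R^{n-1}$ is $n$ on $F$ and $0$ on $P$. This computes $H^1$. The restriction of $\alpha$ is invariant under $s$, which acts by $c\mapsto-Sc$.

(2) The groups $H^1(N,T)$ and $T^N/T_0$ are killed by the odd number $|N|$. So for every $N\subset G'\subset G$, inflation identifies the $2$-parts of $H^1(G'/N,T_0)$ and $H^1(G',T)$. Take $G'=G$, and then $G'=N\langle g\rangle$ for an involution $g$. In the latter case restriction to $\langle g\rangle$ is injective on $2$-parts, the index being odd. Finally, every involution of the $2$-group $G/N$ lifts to an involution of $G$.
\end{proof}

In the next two lemmas $q\geq3$ is a power of a prime $p$, and $B$ is a complex torus of dimension $\varphi(q)$ with group automorphisms $Z,S$ such that
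$$\Phi_q(Z)=0,\qquad S^2=(ZS)^2=1 .$$
Here $\Phi_q$ is the cyclotomic polynomial. The tori $B(A,C)$ are examples, since on them $Z^2-\theta Z+1=0$ and $ZS(x,y)=(y,x)$. In general we let $\theta$ act as $Z+Z^{-1}$, and we put
$$A:=(1+S)B,\qquad C:=A\cap ZA,\qquad B^Z:=\ker(Z-1).$$
Applied to $B(A,C)$, these formulae give back $(A,C)$.

\begin{lemma}\label{pair}
$(A,C)$ is a $q$-pair, and $|B^Z|=p^2$. If $q$ is odd or $|C|\leq2$, then $B=B(A,C)$. If $q$ is odd, then $C$ and $A[\pp]/C$ are the eigenspaces of $S$ on $B^Z$ for the eigenvalues $1$ and $-1$.
\end{lemma}

\begin{proof}
The lattice of $B$ is projective of rank $2$ over $\ZZ[\zeta_q]$, so $|B^Z|=p^2$. The isogeny $Z-Z^{-1}=2Z-\theta$ anticommutes with $S$. Hence $\dim A=\varphi(q)/2$, and
$$A\times A\to B,\qquad(x,y)\mapsto x+Zy,$$
is an isogeny. Its kernel is $\mathcal K=\{(x,-Z^{-1}x)\mid x\in C\}$. On $A\times A$ the maps $Z$ and $S$ are given by the formulae of the introduction.

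The lattice $M$ of $A$ has rank $2$ over $\Oh_q$. For each real place $\iota$ of $K_q$, the plane $M\otimes_\iota\RR$ is a complex line, and so is oriented. Choose an alternating $K_q$-bilinear form on $M\otimes\QQ$ which is positive for all these orientations. Its trace is a Riemann form, so $A$ is algebraic.

Since $S$ fixes $A$ pointwise and exchanges $ZA$ with $Z^{-1}A$, we have $C=A\cap Z^{-1}A=Z^{-1}C$. The points of $C$ are fixed by $S$ and by $ZSZ^{-1}=Z^2S$, hence by $Z^2$. As $1-\zeta_q^2$ divides $2-\theta$, we get $C\subset A[\pp]$. If $q$ is odd or $|C|\leq2$, then $Z$ is trivial on $C$, and so $B=B(A,C)$.

For odd $q$, the subgroups $C$ and $A[\pp]/C$ are fixed by $Z$, and $S$ acts on them by $1$ and $-1$. The product of their orders is $p^2$, so they fill up $B^Z$.
\end{proof}

For an involution $J$ of $B$ put $H(J):=\ker(1+J)/(1-J)B$. This is the group of components of $\ker(1+J)$.

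\begin{lemma}\label{even}
Let $q$ be even. If $H(S)\neq0$ and $H(ZS)\neq0$, then $|C|=2$.

If $C=\{0,\omega\}$ has order $2$, then $H(S)$ and $H(ZS)$ have order $2$, the group $B^Z$ is killed by $2$ and by $1+S$, and the natural map
$$B^Z\to H(S)\oplus H(ZS)$$
is an isomorphism. The point with both components nonzero is $(h,h+\omega)$, where $h\in A[\pp]\setminus C$.
\end{lemma}

\begin{proof}
Put $\mu(x,y)=x$ if $q=4$, and $\mu(x,y)=(2/\theta)x+y$ if $q\geq8$. In the first case $\theta=0$ and $\pp=(2)$. In the second, $\pp=(\theta)$ and $2/\theta\in\pp$. In both cases the preimage of $\ker(1+S)$ in $A\times A$ is
$$\{2x+\theta y=0\}=\mu^{-1}(A[\pp]),$$
and $\ker\mu$ is connected. On $A[\pp]\times A[\pp]$ the map $\mu$ is one of the two projections, so $\mu(\mathcal K)=C$. Therefore $\mu$ induces $H(S)\cong A[\pp]/C$.

If $|C|\leq2$, then $\mathcal K=\{(x,x)\mid x\in C\}$. The preimage of $\ker(1+ZS)$ is then $\{x+y\in C\}$, and $x+y$ induces $H(ZS)\cong C$. This proves the first assertion.

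Let $|C|=2$. The points $(x,y)\in A[\pp]\times A[\pp]$ with $x+y\in C$ give four points of $B$. They are fixed by $Z$ and $S$ and killed by $2$, so they make up $B^Z$. The map in the statement sends $(x,y)$ to $(x\bmod C,\;x+y)$, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reps}]
Suppose that $V$ is the linear part of a free action. Since $\Lam\otimes\CC=V\oplus\overline V\cong V\oplus V$, the character of $V$ is rational. Equivalently, $V$ is a sum of linear characters and of representations $W_d$.

By Lemma \ref{coh}(2), both $S$ and $RS$ have the eigenvalue $1$ on $V^N$. The space $V^N$ is a sum of linear characters and of representations $W_{2^i}$. So $V$ contains $\one$, or $\chi_+\oplus\chi_-$, or some $W_{2^i}$. If $V$ also contains $\sgn$, we are in case (a).

Assume that $V$ does not contain $\sgn$, and write $r(z)=Rz+c$ with $c\in F$. Then $S=1$ on $F$, so $2c\in P$ by Lemma \ref{coh}(1). Thus $\alpha|_{\langle r\rangle}$ is killed by $2$, and freeness forces $n=2^a$. Also $F\neq0$, so $V$ contains $\one$.

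Let $\Psi$ be the product of those $\Phi_{2^i}$, $1\leq i<a$, which divide the characteristic polynomial of $R$. Let $l$ be their number, so that $\Psi(1)=2^l$. On the subtorus $\Psi(R)P$ we have $R^{n/2}=-1$. Hence
$$2^{l+1}c=\Psi(R)(2c)\in(R^{n/2}-1)T .$$
On the other hand $r^{n/2}(z)=R^{n/2}z+2^{a-1}c$ has no fixed point. Therefore $l=a-1$, which is (b).

For the converse, it suffices to find a free action whose linear part is a summand of $V$ with rational character. Indeed, the complement is $L\otimes\CC$ for some $G$-lattice $L$, and we may multiply by $L\otimes E$, where $E$ is any elliptic curve.

In case (a), realize $\sgn$ on an elliptic curve by $r(z)=z+c$, $s(z)=-z$, with $c$ of order $n$. Then $\langle r\rangle$ acts freely. Every reflection is conjugate to $s$ or to $rs$, so it remains to make these two act freely on further factors. In the first two items below, $e$ is a point of order $2$ on an elliptic curve.
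\begin{itemize}
\item For $\one$, take $r(z)=z$, $s(z)=z+e$. Both $s$ and $rs$ act freely.
\item For $\chi_+$, take $r(z)=-z$, $s(z)=z+e$. Then $s$ acts freely. Twisting by $s\mapsto rs$ gives an action with linear part $\chi_-$ for which $rs$ acts freely.
\item For $W_{2^i}$, take $B(A,C)$ with $A=\Oh_{2^i}\otimes E$ and $|C|=2$. Put $r(z)=Zz$ and $s(z)=Sz+(h,h+\omega)$. By Lemma \ref{even} this is an action, and $s$ and $rs$ act freely.
\end{itemize}

In case (b) we may assume $\chi=\chi_+$, after twisting by $s\mapsto rs$. The summand in (b) is then $W\otimes\CC$, where $W$ is the real permutation representation on the cosets of $G_0=\langle r^{n/2},s\rangle$. Let $G_0$ act on $\RR/\ZZ$ by translations, with $r^{n/2}$ acting nontrivially. The $G_0$-equivariant maps $G\to\RR/\ZZ$ form a real torus $T_1$, on which $G$ acts with linear part $W$. Evaluation at $1$ is $G_0$-equivariant, so $r^{n/2}$ acts freely on $T_1$, and hence so does $\langle r\rangle$.

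Since $W$ contains $\one$, there is also a real torus $T_2=\RR/\ZZ\times T_2'$ with linear part $W$, on which every reflection translates the first factor by $1/2$. Then $G$ acts freely on $T_1\times T_2$. The identification $W\oplus W=W\otimes\CC$ gives this torus the required complex structure.
\end{proof}

\begin{prop}\label{min}
For a free action without translations we have $\dim T\geq d(n)$. If equality holds, then
$$V=V_1\oplus\bigoplus_{q\in Q}W_{d_q},\qquad V_1=\begin{cases}\sgn&\text{if }4\mid n,\\ \one\oplus\sgn&\text{if }4\nmid n.\end{cases}$$
Here $d_q=q$ if $\delta_q=1$ and $d_q=2q$ if $\delta_q=-1$, for signs $\delta_q$ as in \textup{(D2)}.
\end{prop}

\begin{proof}
Write $V=V_1\oplus V_2$, where $V_1$ is a sum of linear characters and $V_2$ is a sum of representations $W_d$. As $R$ has order $n$, we can assign to each $q\in Q$ a summand $W_d$ with $q\mid d$. Then $\varphi(d)$ is at least the product of the numbers $\varphi(q)\geq2$ assigned to that summand, hence at least their sum. So $\dim V_2\geq\sum\varphi(q)$.

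If equality holds here, there is exactly one summand for each $q$, namely $W_q$ or, for odd $q$, $W_{2q}$. The only exception is that $q=3$ and $q=4$ may share a summand $W_{12}$.

If $4\nmid n$, Theorem \ref{reps} shows that $V_1$ contains $\sgn\oplus\one$ or $\sgn\oplus\chi_+\oplus\chi_-$. This gives the bound and the form of $V$. For even $n$, faithfulness requires some $d_q$ to be even.

If $4\mid n$, the theorem shows that $V_1\neq0$, which gives the bound. If $\dim V_1=1$, then $V_1=\sgn$ and $V$ contains some $W_{2^i}$. This rules out the exception.
\end{proof}

From now on $V$ is as in Proposition \ref{min}. We shall describe all tori with this linear action, and all classes $\alpha$ which give a free action. Put
$$E:=(1+S)F,\qquad E':=(1-S)F,\qquad B_q:=\ker\Phi_{d_q}(R)^0 .$$
On $B_q$ let $Z:=\delta_qR$, and let $(A_q,C_q)$ be the $q$-pair of Lemma \ref{pair}.

\begin{lemma}\label{glue}
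We have $P=\prod B_q$ and $F\cap P=\bigoplus(F\cap B_q)$. The group $F\cap B_q$ lies in $B_q^Z$, and is zero if $\delta_q=-1$. For odd $q$ it equals $U_q\oplus U_q'$, where
$$U_q:=E\cap B_q\subset C_q,\qquad U'_q:=E'\cap B_q\subset A_q[\pp]/C_q .$$
\end{lemma}

\begin{proof}
No $d_q$ divides another, so the $\Phi_{d_q}$ are pairwise comaximal in $\ZZ[x]$. Hence $P=\prod B_q$. The kernel of $R-1$ on $B_q$ is the $p$-group $B_q^Z$ if $\delta_q=1$. It is zero if $\delta_q=-1$, because $1+\zeta_q$ is a unit for odd $q$. So the $F\cap B_q$ are the primary components of $F\cap P$. For odd $q$, split $F\cap B_q$ into eigenspaces of $S$ and apply Lemma \ref{pair}.
\end{proof}

We let $f_q,f_q'$ be the inclusions of $U_q,U_q'$ in $E,E'$, and we omit them from the notation when convenient.

\begin{prop}\label{odd}
Let $q\in Q$ be a power of an odd prime $p$. The $p$-part of $H^1(G,T)$ is $E'[q]/U_q'$, an element $c_q$ corresponding to the cocycle $r\mapsto c_q$, $s\mapsto0$. The subgroup of order $p$ acts freely if and only if $c_q$ has order $q$ in $E'[q]/U'_q$.
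\end{prop}

\begin{proof}
Restriction to $\langle r\rangle$ is injective on $p$-parts. By Lemmas \ref{coh}(1) and \ref{glue}, the $p$-part of $H^1(\langle r\rangle,T)$ is $E[q]/U_q\oplus E'[q]/U_q'$, and the image of restriction lies in the second summand. The cocycles in the statement show that the image is all of this summand.

The map $R^{n/p}$ is the identity on $F$ and on $B_{q'}$ for $q'\neq q$, and it has no eigenvalue $1$ on $B_q$. So $(R^{n/p}-1)T=B_q$. Thus $r^{n/p}$ acts freely if and only if $(n/p)c_q\notin E'\cap B_q=U_q'$.
\end{proof}

\begin{prop}\label{two}
The classes $\alpha_2$ for which all involutions act freely correspond bijectively to the pairs $(t,e)$ of \textup{(D4)}, by the cocycle $r\mapsto t$, $s\mapsto e$. If such a class exists, then $|E\cap E'|\leq2$; if moreover $4\mid n$, then $|C_{2^a}|=2$ and $F\cap B_{2^a}=0$.
\end{prop}

\begin{proof}
By Lemma \ref{coh}(2) we have to find the free actions of $G/N$ on $T_0$.

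\emph{Case 1: $4\nmid n$.} Here $T_0=F$, and we write $r(z)=z+t$, $s(z)=Sz+e$. A change of origin preserves $t$ and changes $e$ by an arbitrary element of $E'$. So we may take $e\in E$, and $e$ is then well defined modulo $E\cap E'\subset E[2]$. The relation $s^2=1$ says that $2e=0$. The map $s$ has no fixed point if and only if $e\notin E'$, and this forces $|E\cap E'|\leq2$.

If $n$ is odd, then $G/N=\langle s\rangle$ and $t=0$. If $n$ is even, then $G/N\cong(\ZZ/2)^2$, and the other relations say that $2t=0$ and $St=t$. Writing $t$ as a sum of points of $E$ and $E'$, we see that this means $t\in E[2]+E'[2]$. The maps $r$ and $rs$ have no fixed points if and only if $t\neq0$ and $e+t\notin E'$.

\emph{Case 2: $4\mid n$.} Write $B=B_{2^a}$, so that $T_0=E'+B$. Choose the origin so that $r(z)=Rz+t$ with $t\in E'[2^a]$. Moving the origin along $E'$, we also arrange that $s(z)=Sz+e$ with $e\in B$. The relations $s^2=(rs)^2=1$ read $(1+S)e=0$ and $(Z+S)e=0$. Hence $e\in B^Z$, and $e$ has a class in both $H(S)$ and $H(ZS)$.

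The maps $s$ and $rs$ have no fixed points if and only if
$$e\notin(1-S)B+(E'\cap B)\qquad\text{and}\qquad e\notin(1-ZS)B+(E'\cap B).$$
These conditions imply $H(S)\neq0$ and $H(ZS)\neq0$, so $|C_{2^a}|=2$ by Lemma \ref{even}. The same lemma identifies $B^Z$ with $\ZZ/2\oplus\ZZ/2$. The conditions then say that each component of $e$ lies outside the corresponding projection of the subgroup $E'\cap B\subset B^Z$. This holds exactly when $E'\cap B=0$ and $e=(h,h+\omega)$.

Now $T_0=E'\times B$, and $t$ is determined by $\alpha_2$, by Lemma \ref{coh}(1) applied to $T_0$. The group generated by $r$ acts freely if and only if $t$ has order $2^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is in Proposition \ref{min}. Suppose that $\dim T=d(n)$. Proposition \ref{two} and Lemma \ref{pair} give $B_q=B(A_q,C_q)$ for every $q$, and show that $T$ is algebraic. Since $T=F+P$, Lemma \ref{glue} and the equality $F\cap B_{2^a}=0$ (when $4\mid n$) give (I). Adding the cocycles of Propositions \ref{odd} and \ref{two} gives (II). Every ingredient of the datum was defined intrinsically from the $G$-module $T$ and the class $\alpha$, so the datum is unique up to isomorphism.

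Conversely, start from a datum. The maps $f_q,f_q'$ together define an injective homomorphism $\bigoplus(U_q\oplus U'_q)\to F$ which commutes with $R$ and $S$. Hence $R$ and $S$ act on the torus in (I). The tori $F$ and $B_q$ embed in it, with the prescribed intersections. The representation $V$ is faithful by (D2), and the action (II) is free by Propositions \ref{odd} and \ref{two}. To see that data exist, take $A_q=\Oh_q\otimes E'$, $U_q=U_q'=0$ and $F=E\times E'$.

Finally, by Bieberbach's theorem any isomorphism of fundamental groups preserves the lattice $\Lam$. So a biholomorphic map of quotients lifts to the tori and conjugates one group into the other (compare \cite{HL}). This gives the last assertion.
\end{proof}

\section{Proof of the counting theorem}

Forgetting the complex structures in a datum, we obtain a \emph{real datum}. Let $M_q$ be the lattice of $A_q$. An \emph{orientation} of a real datum is an orientation of $E'$, of $E$ if $E\neq0$, and of each plane $M_q\otimes_\iota\RR$, where $\iota$ runs over the real places of $K_q$. Altogether this concerns $\nu$ real planes. Each datum has an underlying oriented real datum.

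\begin{lemma}\label{def}
Two manifolds as in Theorem \ref{main} are diffeomorphic (respectively, deformation equivalent) if and only if their real data (respectively, oriented real data) are isomorphic after one action is twisted by an automorphism of $G$. The data with a given underlying oriented real datum form a family over $\HHH^\nu$.
\end{lemma}

\begin{proof}
The datum was extracted from $(T,\alpha)$ by operations on real tori. So an isomorphism of real data is the same as an equivariant affine isomorphism of real tori, up to translation. By Bieberbach's theorem, diffeomorphic compact flat manifolds are affinely diffeomorphic. This proves the statement on diffeomorphisms.

To turn a real datum into a datum is to choose a complex structure on each of the $\nu$ planes. Those which induce given orientations are parametrized by $\HHH^\nu$, and they give a holomorphic family of manifolds.

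Conversely, consider a smooth proper family over a ball, one of whose fibres is $T/G$. The subgroup $\Lam$ of the fundamental group defines a $G$-cover of the family. By \cite{Ca}, if one fibre of a smooth proper family over a connected base is a complex torus, then all fibres are complex tori. The extension of $G$ by $\Lam$ is constant, and it determines the real datum. The complex structure on $\Lam\otimes\RR$ varies continuously, so the orientations are constant too.
\end{proof}

We now list invariants of an oriented real datum.

\emph{The classes.} For $q\in Q$, the invertible module $\bigwedge^2_{\Oh_q}M_q$ is oriented at each real place. It therefore has a class $\gamma_q$ in the narrow class group of $K_q$. By Steinitz's theorem, $\gamma_q$ determines the oriented module $M_q$, and every class occurs.

\emph{The type at $2$.} If $4\mid n$, there is only one type. If $n$ is odd, there are two, according to $|E\cap E'|$. If $n\equiv2\pmod4$, there are five:
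\begin{itemize}
\item $E\cap E'=0$, and $t$ lies in $E$, in $E'$, or in neither;
\item $|E\cap E'|=2$, and $t$ lies in $E\cap E'$ or in $E'\setminus E$.
\end{itemize}
Indeed, when $|E\cap E'|=2$ the condition $e+t\notin E'$ forces $t\in E'$.

\emph{The type at an odd $q$.} This is $(\delta_q,|C_q|,|U_q|,|U_q'|)$. The existence of $c_q$ amounts to $|U'_q|\leq p$. For $\delta_q=-1$ there are $3$ types. For $\delta_q=1$ and $|C_q|=1,p,p^2$, there are respectively $2,4,3$ types if $4\nmid n$, and $2,2,1$ types if $4\mid n$. The totals for $\delta_q=1$ are $9$ and $5$.

\emph{The residue.} Suppose that $|U_q|=p^2$, which happens for exactly one of the $9$ types. Then $f_q$ is an isomorphism from $A_q[\pp]=\pp^{-1}M_q/M_q$ onto $E[p]$. Put $\bb=\bigwedge^2_{\Oh_q}(\pp^{-1}M_q)$. The orientation of $E$ gives a generator of $\bigwedge^2E[p]$, hence a nonzero element of $\bb/\pp\bb$. Lift it to $\xi\in\bb$, and set
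$$\sigma_q:=\pm[\bb:\Oh_q\xi]\bmod p\ \in\FF_p^*,$$
where the sign is the product of the signs of $\xi$ at the real places.

Any other element of $\bb\setminus\pp\bb$ is $\lambda\xi$, where $\lambda\in K_q$ is a unit at $\pp$, say with residue $\bar\lambda\in\FF_p^*$. Replacing $\xi$ by $\lambda\xi$ multiplies the signed index by the norm of $\lambda$. Since $p$ is totally ramified,
$$N_{K_q/\QQ}(\lambda)\equiv\bar\lambda^{\varphi(q)/2}=\Big(\frac{\bar\lambda}{p}\Big)\pmod p .$$
So $\sigma_q$ is well defined. For a given oriented module $M_q$ it takes exactly two values as $f_q$ varies, and it determines $\bigwedge^2f_q$ up to a square in $\FF_p^*$.

\begin{prop}\label{inv}
Oriented real data are classified by the types, the classes $\gamma_q$ and the residues $\sigma_q$. Real data are classified by the types and the images of the $\gamma_q$ in the ordinary class groups. Subject to the conditions on the $\delta_q$ in \textup{(D2)}, these invariants can be prescribed independently.
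\end{prop}

\begin{proof}
The last assertion is clear from the definition of a datum. For the first, fix the oriented lattices of $E$, $E'$ and the $A_q$. The rest of the datum involves only $E[2n]$, $E'[2n]$ and the groups $A_q[\pp]$. The reduction maps
$$\SL_2(\ZZ)\to\SL_2(\ZZ/2n),\qquad\SL(M_q)\to\SL(A_q[\pp])$$
are onto. By the Chinese remainder theorem we may therefore treat each prime separately, using the special linear groups of the corresponding torsion subgroups.

Consider the prime $2$. If $4\mid n$, the datum consists of a point of order $2^a$ of $E'$ and a line in $A_{2^a}[\pp]$, and there is one orbit. If $4\nmid n$, then in each type the datum amounts to an ordered set of at most two independent vectors in $E[2]$, and another in $E'[2]$. The sizes of these sets depend only on the type. Since $\SL_2(\FF_2)=\mathrm{GL}_2(\FF_2)$, there is again one orbit.

Now let $q$ be odd, and drop it from the indices. If $U'=0$, we use that $\SL(E'[q])$ is transitive on the points $c$ of order $q$. If $U'\neq0$, there is a unique generator $w$ of $U'$ for which $((q/p)c,\,f'(w))$ is a basis of $E'[p]$ of determinant $1$. The group $\SL(E'[q])$ is transitive on the resulting pairs $(c,f'(w))$.

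Next, $\SL(A[\pp])$ is transitive on subgroups $C$ of given order. It is also transitive on such subgroups together with a nonzero $w\in A[\pp]/C$. This settles the types with $U=0$.

If $|U|=p$, then either $U=C$, or else $C=A[\pp]$ and $U'=0$. In the second case we use $\SL(A[\pp])$ to fix the line $U$. In both cases $\SL(E[p])$ is transitive on the injections $f\colon U\to E[p]$.

If $|U|=p^2$, the orbits of the special linear groups are given by $\bigwedge^2f$. The cyclotomic units $(\zeta_q^j-\zeta_q^{-j})/(\zeta_q-\zeta_q^{-1})\equiv j$ show that $\Oh_q^*\to\FF_p^*$ is onto. Multiplication by a unit $\lambda$ is an oriented automorphism of $M$ of determinant $\lambda^2$. So only the class of $\bigwedge^2f$ modulo squares matters, and this class is recorded by $\sigma$.

If orientations are ignored, $M$ is determined by its ordinary class, and every unit is the determinant of an automorphism of $M$. The same argument applies, and now all values of $\bigwedge^2f$ are equivalent.
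\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By Lemma \ref{def}, we must count the orbits of $\Aut(G)$ on the invariants of Proposition \ref{inv}. Modulo inner automorphisms, $\Aut(G)$ is generated by
$$\phi_j\colon(r,s)\mapsto(r^j,s),\quad j\in(\ZZ/n)^*,\qquad\text{and, for even $n$,}\quad\psi\colon(r,s)\mapsto(r,r^ms).$$

Twisting by $\phi_j$ does not change the subtori $E,E',B_q,A_q$ or the groups $B_q^Z$. If $4\nmid n$, it is trivial on $G/N$. So it preserves all the types. It twists the $\Oh_q$-module structure of $M_q$ by the automorphism of $K_q$ given by $j\bmod q$. This does not affect the signed index which defines $\sigma_q$, and it replaces $\gamma_q$ by the corresponding Galois conjugate. Moreover, the residues $j\bmod q$ can be chosen independently.

Hence, for fixed types, the $\phi_j$ have $2^b\prod\eta_q^+$ orbits, where $b$ is the number of $q$ with $|U_q|=p^2$. In the unoriented case they have $\prod\eta_q$ orbits. We absorb the factor $2^b$ by counting the type with $|U_q|=p^2$ twice. The number of possibilities at an odd $q$ with $\delta_q=1$ then becomes
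$$u=\begin{cases}10&\text{if $4\nmid n$, oriented case},\\ 9&\text{if $4\nmid n$, unoriented case},\\ 5&\text{if }4\mid n.\end{cases}$$
For odd $n$ we obtain $2u^k$ possibilities in all, as claimed.

Let $n$ be even, and consider $\psi$. We have $R^m=1$ on $F$ and $R^m=\delta_q$ on $B_q$ for odd $q$. So $\psi$ preserves the type at $2$, which depends only on $E$, $E'$ and $t$. It also preserves all invariants at an odd $q$ with $\delta_q=1$. If $\delta_q=-1$, it replaces $S$ by $-S$ on $B_q$. By Lemma \ref{pair} it then replaces $|C_q|$ by $p^2/|C_q|$.

No class $\gamma_q$ is changed by $\psi$. Indeed, if $\delta_q=-1$, then $Z-Z^{-1}$ maps the old $A_q$ onto the new one, and if $q$ is even, then $1+Z^m$ does so. These maps are holomorphic $\Oh_q$-linear isogenies whose degree is a power of $p$. They therefore change $\gamma_q$ by a power of the class of $\pp$. This class is trivial, because $2-\theta$ is totally positive.

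Thus at each odd $q$ there are $u+3$ possibilities, and $\psi$ acts on them as an involution with $u+1$ fixed points. The number of orbits on $k$-tuples is $\frac12\big((u+3)^k+(u+1)^k\big)$. If $4\mid n$, then $u=5$ and this is $\frac12(8^k+6^k)$. If $n\equiv2\pmod4$, we must discard the $u^k$ fixed tuples in which all $\delta_q$ equal $1$, and multiply by the five types at $2$. This gives $\Theta_n(u)$ in every case. The assertion about $\HHH^\nu$ is in Lemma \ref{def}.
\end{proof}

\begin{rem}
For $n=4$, Theorem \ref{main} also gives the biholomorphism classes of the threefolds of \cite{CD2}. A datum is a point $((A,C),(E',t))$ of the product of modular curves $Y_0(2)\times Y_1(4)$. The group $\mathrm{Out}(D_4)$ is generated by $\psi$, which fixes $(E',t)$. It replaces $A$ by $(1+ZS)B\cong A/C$, and $C$ by $A[2]/C$; this is the Fricke involution $w_2$. So the biholomorphism classes are the points of $(Y_0(2)/w_2)\times Y_1(4)$.
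\end{rem}

\begin{rem}\label{wild}
Let $4\mid n$. Let $L_1,\dots,L_4$ be the $G$-lattices of rank one, and let $L_5=\ZZ[i]\subset W_4$. Each has the trivial module $\FF_2$ as a quotient, with kernel $2L_j$ for $j\leq4$ and $(1-R)L_5$ for $j=5$.

Take an $\FF_2$-vector space $Y$ with five subspaces $Y_j$, of codimensions $m_j$ and with zero intersection. Let $L\subset\bigoplus L_j^{m_j}$ be the preimage of $Y\subset\bigoplus Y/Y_j=\bigoplus\FF_2^{m_j}$. The $L_j^{m_j}$ are the projections of $L$ to its isotypic components. Hence the $\ZZ_2G$-module $L\otimes\ZZ_2$ determines the system $(Y,Y_j)$.

Fix $T=V/\Lam$ as in Theorem \ref{main} and an elliptic curve $E$. Then $(T\times(L\otimes E))/G$ is hyperelliptic, with lattice $\Lam\oplus L\oplus L$. By the Krull--Schmidt theorem for $\ZZ_2G$, its fundamental group determines $(Y,Y_j)$ up to at most $|\mathrm{Out}(G)|$ possibilities. In this sense, the classification in all dimensions contains the five subspace problem, which is wild.
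\end{rem}

\end{document}
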